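\documentclass[reqno]{amsart}
\usepackage[left=3.1cm, right=3.1cm, bottom=4cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}{\mathcal}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[A short proof of sharp sign uncertainty]{A short proof of sharp sign uncertainty\\ for de Branges weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{30D15, 30H10, 42A05, 46E22}
\keywords{Sign uncertainty, exponential type, Hermite-Biehler functions, Hardy spaces.}

\begin{abstract}
Carneiro, Ismoilov and Ramos found the sharp constant and the extremizers in a sign uncertainty principle for functions of exponential type, by means of the theory of de Branges spaces. We give a short proof of their theorem, in full generality, that uses no Hilbert space, no factorization of non-negative functions and no quadrature formula. The lower bound and the uniqueness of the extremizer are obtained together, from Cauchy's theorem and a one-parameter deformation of the weight.
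\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A sign uncertainty principle limits how soon a function can become non-negative for good, once an integral constraint forces it to be negative somewhere. Bourgain, Clozel and Kahane \cite{BCK} proved such a principle for a function and its Fourier transform. For bandlimited functions, questions of this kind go back to Logan \cite{Logan}, and Gorbachev, Ivanov and Tikhonov \cite{GIT} studied them for power weights. Our subject is the theorem of Carneiro, Ismoilov and Ramos \cite{CIR}, which treats a wide class of measures, including those that govern the low-lying zeros in families of $L$-functions. A periodic analogue was recently obtained by Ismoilov \cite{Ism}.

\subsection{The extremal problem}
An entire function $F \not\equiv 0$ has {\it exponential type} if the number $\tau(F) := \limsup_{|z| \to \infty} |z|^{-1}\log|F(z)|$ is finite. An entire function is {\it real entire} if it maps $\R$ into $\R$. If, in addition, it is non-negative outside a bounded subset of $\R$, we call it {\it eventually non-negative} and put
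$$r(F) := \inf\{r>0 \ : \ F(x) \geq 0 \ \text{ for all real } x \text{ with } |x| \geq r\}.$$

\noindent {\it Extremal Problem}: Let $\mu$ be a locally finite, even and non-negative Borel measure on $\R$, and let $\delta \geq 0$. Denote by $\mc{E}(\mu;\delta)$ the class of real entire, eventually non-negative functions $F \in L^1(\R,\mu)$ of exponential type at most $\delta$ for which $\int_\R F \,\d\mu \leq 0$. Determine
$$\mathbb{E}(\mu;\delta) := \inf_{0 \neq F \in \mc{E}(\mu;\delta)} r(F).$$

\subsection{The sharp constant}\label{Sec_statement}
Let $\C^+$ be the open upper half-plane, and write $F^*(z) := \overline{F(\overline{z})}$. Fix a {\it Hermite-Biehler} function, that is, an entire function $E$ with $|E^*| < |E|$ in $\C^+$. Then $E = A - iB$, where
$$A := \tfrac12 (E + E^*) \qquad \text{and} \qquad B := \tfrac{i}{2}(E - E^*)$$
are real entire. The hypotheses of \cite{CIR} are as follows.
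\begin{itemize}
\item[(C1)] $E$ is of bounded type in $\C^+$, i.e. it is a quotient of two bounded analytic functions there.
\item[(C2)] $z \mapsto E(iz)$ is real entire; equivalently, $A$ is even and $B$ is odd.
\item[(C3)] $E$ does not vanish on $\R$.
\item[(C4)] Every real entire $F$ of exponential type at most $2\tau(E)$ with $F \geq 0$ on $\R$ satisfies
$$\int_\R F(x)\,\d\mu(x) = \int_\R F(x)\,|E(x)|^{-2}\,\d x \ \in [0,\infty].$$
\end{itemize}
Here $\tau(E)$ is finite because of (C1); see \S\ref{Sec_classical}.

\begin{theorem}[{Carneiro, Ismoilov and Ramos \cite[Theorem 2]{CIR}}]\label{Thm}
Assume {\rm (C1)--(C4)}, and let $\xi_1$ be the smallest positive zero of $A$. Then
$$\mathbb{E}(\mu;\,2\tau(E)) = \xi_1,$$
and the extremizers are precisely the positive multiples of
$$F_0(z) := \frac{A(z)^2}{z^2 - \xi_1^2}.$$
\end{theorem}

\noindent {\sc Remarks}: (i) As in \cite{CIR}, the statement presupposes that $A$ has a zero. This excludes only polynomials $E$ of degree one.

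\smallskip

\noindent (ii) Our proof uses nothing about the non-negative measure $\mu$ except (C4). In particular, $\mu$ need not be even.

\subsection{Earlier proofs and the present approach}
The only proofs of Theorem \ref{Thm} that we know of are the two in \cite[Section 3]{CIR}. Both take place in the de Branges space $\mc{H}(E)$, and both rest on three results:
\begin{itemize}
\item the factorization of non-negative functions as $UU^*$ with $U \in \mc{H}(E)$ \cite[Lemma 14]{CL};
\item de Branges' theorem on orthogonal bases of reproducing kernels \cite[Theorem 22]{dB};
\item the solution of an extremal problem for multiplication by $z$ in $\mc{H}(E)$ \cite[Theorem 14]{CChiM}, in which the case $A \in \mc{H}(E)$ needs its own argument, based on \cite[Theorem 29]{dB}.
\end{itemize}
The first proof combines these with a lemma on polynomials and a Phragm\'en-Lindel\"of argument. The second combines them with a family of quadrature formulas and the interlacing of their nodes.

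\smallskip

We use none of the three results, and we distinguish no cases. The idea is that the constraint $\int_\R F/(A^2+B^2)\,\d x \leq 0$ remains true for the weights $1/(A^2 + t^2B^2)$, which increase to $1/A^2$ as $t \downarrow 0$. If $r(F) \leq \xi_1$, monotone convergence then shows that $F/F_0$ is integrable against $\d x/(1+x^2)$, and Cauchy's theorem forces this quotient to be constant. This gives the lower bound and the uniqueness at once.

\smallskip

Several of the ingredients are borrowed. Lemma \ref{Lem_Cauchy} and its proof are standard, and appear in essence in the work of Littmann and Spanier \cite[Sections 2 and 3]{LS}, who apply it to polynomials in $E^*/E$ and take real parts. Lemma \ref{Lem_weights} uses the same device. For $F = UU^*$ it expresses the familiar fact that the pairs $(A,B)$ and $(t^{-1/2}A,\, t^{1/2}B)$ define the same de Branges space. Our last step is a form of the principle that a function in $H^1$ of the disc with real boundary values is constant, a classical source of uniqueness in extremal problems \cite{dLR, Yabuta}. From \cite{CIR} we keep the use of the even part of $F$, and the trick of adding a non-negative function in order to apply (C4). What we contribute is the limiting argument that joins these ingredients.

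\subsection{Notation}
We write $g^{\pm} := \max\{\pm g, 0\}$. A function $g$ on $\R$ is {\it Poisson integrable} if $g(x)/(1+x^2)$ is in $L^1(\R)$, and in this case
$$P[g](x+iy) := \frac{1}{\pi}\int_\R \frac{y\,g(s)}{(x-s)^2+y^2}\,\d s \qquad (y>0).$$
We set $v(F) := \limsup_{y \to +\infty} y^{-1}\log|F(iy)|$, so that $v(F) \leq \tau(F)$. A function is said to be analytic on $\overline{\C^+}$ if it is analytic on an open set containing $\C^+ \cup \R$. Finally, $V$ is the real vector space of real entire functions $F$ of exponential type at most $2\tau(E)$ with $F\,|E|^{-2} \in L^1(\R)$, and
$$I(F) := \int_\R F(x)\,|E(x)|^{-2}\,\d x \qquad (F \in V).$$

\section{Deformation of the weight: proof of Theorem \ref{Thm}}

\subsection{Preliminaries}
By the Hermite-Biehler inequality and (C3), the function $E$ has no zeros in $\overline{\C^+}$, and $|E^*| \leq |E|$ there.

\subsubsection{Classical facts}\label{Sec_classical}
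We quote three textbook results. They are needed only to justify Cauchy's theorem on the half-plane, in Lemma \ref{Lem_Cauchy}.

\begin{itemize}
\item[(a)] (Krein; see \cite[Theorem 6.17]{RR}.) If $F \not\equiv 0$ is entire and $F, F^*$ are of bounded type in $\C^+$, then $\log^+|F|$ is Poisson integrable and $\tau(F) = \max\{v(F), v(F^*)\} < \infty$.

\smallskip

\item[(b)] (Nevanlinna; see \cite[Chapter III, \S G]{Koosis}.) If $F \not\equiv 0$ is entire of exponential type and $\log^+|F|$ is Poisson integrable, then so is $\log|F|$, and
$$\log|F(z)| \leq v(F)\,y + P\big[\log|F|\big](z) \qquad (z = x+iy \in \C^+).$$
Equality holds if $F$ has no zeros in $\C^+$.

\smallskip

\item[(c)] (Cauchy's theorem in $H^1$; see \cite[Chapter II, \S 3]{Garnett}.) If $f$ is analytic on $\overline{\C^+}$ and satisfies $\sup_{y>0}\int_\R |f(x+iy)|\,\d x < \infty$, then $\int_\R f(x)\,\d x = 0$.
\end{itemize}

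\noindent By (C1), both $E$ and $E^* = (E^*/E)\,E$ are of bounded type, and $v(E^*) \leq v(E)$. Hence (a) shows that $\log^+|E|$ is Poisson integrable and that $\tau(E) = v(E) < \infty$.

\begin{lemma}[cf. \cite{LS}]\label{Lem_Cauchy}
If $F \in V$, and $h$ is bounded and analytic on $\overline{\C^+}$, then
$$\int_\R \frac{F(x)}{E(x)^2}\,h(x)\,\d x = 0.$$
\end{lemma}

\begin{proof}
Assume $F \not\equiv 0$, and put $f := F/E^2$, which is integrable on $\R$. Since $\log^+|F| \leq |f| + 2\log^+|E|$ on $\R$, fact (b) applies to $F$. It also applies to $E$, with equality. Subtracting, and using $v(F) \leq 2\tau(E) = 2v(E)$, we get $\log|f| \leq P[\log|f|]$ in $\C^+$. Jensen's inequality gives $|f| \leq P[|f|]$, and therefore $\int_\R |f(x+iy)|\,\d x \leq \int_\R |f(x)|\,\d x$ for all $y>0$. Now apply (c) to $fh$.
\end{proof}

\subsubsection{A family of weights}
For $0<t<1$ let
$$E_t := A - itB = \tfrac{1+t}{2}\,E + \tfrac{1-t}{2}\,E^*.$$
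On $\overline{\C^+}$ the triangle inequality gives $|E_t| \geq t\,|E|$, so $E/E_t$ is bounded and analytic there. On $\R$ we have $|E_t|^2 = A^2 + t^2B^2$, which decreases to $A^2$ as $t \downarrow 0$.

\begin{lemma}\label{Lem_weights}
If $F \in V$ and $0<t<1$, then
$$t\int_\R F(x)\,|E_t(x)|^{-2}\,\d x = I(F).$$
\end{lemma}

\begin{proof}
On the real line,
$$\frac{1}{|E|^2} - \frac{t}{|E_t|^2} = (1-t)\,\frac{A^2 - tB^2}{|E E_t|^2} = (1-t)\,\re \frac{1}{E E_t}.$$
Multiply by the real function $F$, integrate, and use Lemma \ref{Lem_Cauchy} with $h = E/E_t$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm}}

\subsubsection{The function $F_0$}
The function $q := A/E = \frac12(1 + E^*/E)$ is analytic on $\overline{\C^+}$, where it satisfies $|q| \leq 1$ and $\re q \geq 0$. If $q(z) \sim a(z-\xi_1)^m$ as $z \to \xi_1$, with $a \neq 0$ and $m \geq 1$, then $\re(ae^{im\theta}) \geq 0$ for all $0 \leq \theta \leq \pi$, and this forces $m=1$. By (C2) and (C3), $A$ is even and $A(0) = E(0) \neq 0$. Thus $A$ has simple zeros at $\pm\xi_1$ and no zeros between them. In particular, $F_0$ is real entire of exponential type at most $2\tau(E)$, with $F_0(\xi_1) = 0$, $F_0'(\xi_1) \neq 0$ and $r(F_0) = \xi_1$.

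\smallskip

The function $q(z)/(z^2-\xi_1^2)$ is analytic on $\overline{\C^+}$ and is $O(|z|^{-2})$ there. Closing the contour with large semicircles, we see that its integral over $\R$ vanishes. Its real part on $\R$ is $F_0\,|E|^{-2}$, and so
\begin{equation}\label{eq_F0}
F_0 \in V \qquad \text{and} \qquad I(F_0) = 0.
\end{equation}

\subsubsection{Removing the measure $\mu$}
The function $M(z) := A(z)^2/(z^2-\xi_1^2)^2$ belongs to $V$, since $|A| \leq |E|$ on $\R$. It is non-negative on $\R$ and strictly positive on $[-\xi_1,\xi_1]$. Let $F$ be real entire of exponential type at most $2\tau(E)$, with
\begin{equation}\label{eq_sign}
F(x) \geq 0 \quad \text{for } |x| \geq \xi_1.
\end{equation}
Then $F + CM \geq 0$ on $\R$ for a large constant $C$. Applying (C4) to $M$ and to $F + CM$, we find that $F \in L^1(\R,\mu)$ if and only if $F \in V$, and that in this case $\int_\R F\,\d\mu = I(F)$.

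\smallskip

By \eqref{eq_F0}, it follows that $F_0 \in \mc{E}(\mu;2\tau(E))$. Moreover, \eqref{eq_sign} is equivalent to $r(F) \leq \xi_1$, by continuity. The theorem is therefore a consequence of the following assertion.

\smallskip

\noindent {\it Claim}: If $F \in V$ satisfies \eqref{eq_sign} and $I(F) \leq 0$, then the meromorphic function $R := F/F_0$ is constant.

\smallskip

\noindent Indeed, if $F \not\equiv 0$, the constant is positive by \eqref{eq_sign}. Hence the non-zero functions in $\mc{E}(\mu;2\tau(E))$ with $r(F) \leq \xi_1$ are exactly the positive multiples of $F_0$, and these have $r(F) = \xi_1$. We now prove the claim in two steps.

\subsubsection{The quotient is Poisson integrable}
Since $F_0'(\xi_1) \neq 0$, we may choose $c \in \R$ so that the even function
$$G(z) := F(z) + F(-z) - c\,F_0(z)$$
has $G'(\xi_1) = 0$. As $|E|^2 = A^2 + B^2$ is even on $\R$, \eqref{eq_F0} gives $G \in V$ and $I(G) = 2I(F) \leq 0$.

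\smallskip

By \eqref{eq_sign} we have $G(\xi_1) \geq 0$, so Taylor's formula yields $G^-(x) = O\big((x-\xi_1)^2\big)$ near $\xi_1$. Since $\xi_1$ is a simple zero of $A$, the even function $G^-/A^2$ is bounded on a real neighbourhood of $[-\xi_1,\xi_1]$. For $|x| > \xi_1$ it is at most $|c|/(x^2-\xi_1^2)$, again by \eqref{eq_sign}. Hence $G^-/A^2 \in L^1(\R)$. From Lemma \ref{Lem_weights} and $I(G) \leq 0$ we obtain
$$\int_\R \frac{G^+}{|E_t|^2}\,\d x \ \leq\ \int_\R \frac{G^-}{|E_t|^2}\,\d x \ \leq\ \int_\R \frac{G^-}{A^2}\,\d x \ <\ \infty \qquad (0<t<1).$$
Letting $t \downarrow 0$, we conclude by monotone convergence that $G/A^2 \in L^1(\R)$. Consequently,
$$R(x) + R(-x) = c + (x^2 - \xi_1^2)\,\frac{G(x)}{A(x)^2}$$
is Poisson integrable. For $|x| > \xi_1$ both terms on the left are non-negative, so $R(x)/(1+x^2)$ is integrable over $\{|x| > \xi_1\}$. This rules out poles of $R$ at $\pm\xi_1$. Since $F_0$ has no zeros in $(-\xi_1,\xi_1)$, the function $R$ is then continuous on $[-\xi_1,\xi_1]$, and so it is Poisson integrable.

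\subsubsection{The quotient is constant}
Let $n \geq 1$ be an integer. We apply Lemma \ref{Lem_Cauchy} to $F$, with
$$h(z) = \frac{z^2-\xi_1^2}{(z+i)^2}\left(\frac{z-i}{z+i}\right)^{n-1}\frac{E(z)^2}{E_t(z)^2}.$$
Since $(z^2-\xi_1^2)F = RA^2$, the result is
$$\int_\R R(x)\,\frac{A(x)^2}{E_t(x)^2}\left(\frac{x-i}{x+i}\right)^{n}\frac{\d x}{1+x^2} = 0.$$
On $\R$ we have $|A/E_t| \leq 1$, and $A/E_t \to 1$ almost everywhere as $t \downarrow 0$. We pass to the limit by dominated convergence and substitute $x = -\cot(\theta/2)$, so that $(x-i)/(x+i) = e^{i\theta}$ and $\d\theta = 2\,\d x/(1+x^2)$. This gives
$$\int_0^{2\pi} R\big(-\cot(\theta/2)\big)\,e^{in\theta}\,\d\theta = 0 \qquad (n \geq 1).$$
Since $R$ is real on $\R$, conjugation gives the same identity for $n \leq -1$. An integrable function on $(0,2\pi)$ is determined almost everywhere by its Fourier coefficients, so $R$ is constant almost everywhere on $\R$. Being meromorphic, it is constant. This proves the claim, and with it Theorem \ref{Thm}. \qed

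\end{document}
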